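\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\chias}{\delta_{\chi}}
\newcommand{\emb}{\hookrightarrow}

\title{Sharp colourability thresholds beyond clique joins of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge1$ and let $H$ be a graph with $\chi(H)=r+3$. We study $\chias(H,r+2)$, the minimum-degree ratio above which all large $H$-free graphs are $(r+2)$-colourable. Put $\theta_r(m)=(rm+2)/((r+1)m+2)$. Hu, Hong, Ma, Liu and Zhang showed that the threshold is $\theta_r(5)$ or $\theta_r(6)$ when $H=K_r\vee C_{2k+1}$ and $k\ge2$.
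We prove that, for arbitrary $H$, the five largest possible thresholds are $\theta_r(2),\ldots,\theta_r(6)$, and we characterize the graphs attaining each of the first four. This determines the threshold of $K_r\vee F$ for every $3$-chromatic graph $F$.
We then show that $\theta_r(m)$ is a threshold for every integer $m\ge2$, and for every rational $m$ with denominator at most $m/144$. Thus each chromatic number from four onwards has infinitely many thresholds, whereas chromatic number three is known to have only eight.
We also prove that, for $b\ge3$, a locally $b$-partite graph of order $n$ with minimum degree above $(1-1/b)n$ is $(b+1)$-colourable, which is best possible.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We denote the order, minimum degree and chromatic number of $G$ by $|G|$, $\delta(G)$ and $\chi(G)$, and we put $[p]=\{1,\ldots,p\}$. The notation $H\to F$ means that there is a homomorphism from $H$ to $F$, and $H\vee F$ is the join of $H$ and $F$. A \emph{blow-up} of $F$ replaces vertices by nonempty independent sets and edges by complete bipartite graphs; it is written $F(t)$ when all the sets have size $t$. We call $H$ \emph{edge-critical} if $\chi(H-e)<\chi(H)$ for some edge $e$.

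For an integer $c\ge2$, let $\chias(H,c)$ be the infimum of the numbers $d$ for which all sufficiently large $H$-free graphs $G$ with $\delta(G)\ge d|G|$ are $c$-colourable. These numbers form the \emph{chromatic profile} of $H$. Their study goes back to Erd\H{o}s and Simonovits \cite{ES73}, and determining them is Problem~45 of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}. The first nontrivial entry is $c=\chi(H)-1$. To describe what is known about it, define
\[
\theta_r(m)=\frac{rm+2}{(r+1)m+2}=1-\frac1{r+1+2/m}
\]
for integers $r\ge0$ and real $m\ge2$. As $m$ grows, $\theta_r(m)$ decreases from $(r+1)/(r+2)$ to $r/(r+1)$.

The theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} gives $\chias(K_{r+3},r+2)=\theta_r(3)$. H\"aggkvist \cite{Hagg} and Yuan and Peng \cite{YP24} found the bipartiteness thresholds of odd cycles. Ning, Wang and Xue \cite{NWX} then treated all $3$-chromatic graphs.

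\begin{theorem}[\cite{NWX}]\label{thm:NWX}
The values of $\chias(H,2)$ over all graphs with $\chi(H)=3$ are the eight numbers $\theta_0(m)$ with $m\in\{2,3,5,6,7,8,9,10\}$.
\end{theorem}

They asked for the corresponding set of values when $\chi(H)=4$ \cite[Problem~7.1]{NWX}. Recently, Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ} settled one family in each chromatic number, and also identified its extremal graphs.

\begin{theorem}[\cite{HHMLZ}]\label{thm:source}
For $r\ge1$, the threshold $\chias(K_r\vee C_{2k+1},r+2)$ equals $\theta_r(5)$ if $k=2$, and $\theta_r(6)$ if $k\ge3$.
\end{theorem}

Illingworth \cite{IlS} studied the approximate problem, in which $o(n^2)$ edges may be deleted before colouring. For $\chi(H)=r+3\ge4$, he showed that the approximate threshold is either $\theta_r(m)$ for some $m\in\{3,5,6,\ldots,14\}$ or smaller than $\theta_r(14)$. The approximate threshold is a lower bound for the exact one, but the two can differ even for edge-critical graphs.

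Our first result extends Theorem~\ref{thm:source} to arbitrary forbidden graphs. Let $C_5^*(t)$ be the blow-up of $C_5$ whose parts have sizes $1,1,t,t,t$ in cyclic order. We say that $H$ is \emph{pentagonal} if $H\subseteq K_r(t)\vee C_5^*(t)$ for some $t$, where $\chi(H)=r+3$. A pentagonal graph is edge-critical and has a homomorphism to $K_r\vee C_5$, so exactly one of the following cases applies to each $H$.

\begin{theorem}\label{thm:main}
Let $r\ge1$, let $H$ be a graph with $\chi(H)=r+3$, and put $d=\chias(H,r+2)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $H$ is not edge-critical, then $d=\theta_r(2)$.
\item If $H$ is edge-critical and $H\nrightarrow K_r\vee C_5$, then $d=\theta_r(3)$.
\item If $H$ is edge-critical and $H\to K_r\vee C_5$, but $H$ is not pentagonal, then $d=\theta_r(4)$.
\item If $H$ is pentagonal and $H\nrightarrow K_r\vee C_7$, then $d=\theta_r(5)$.
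\item If $H$ is pentagonal and $H\to K_r\vee C_7$, then $d\le\theta_r(6)$, with equality if $H\nrightarrow K_{r-1}\vee\overline{C_7}$.
\end{enumerate}
\end{theorem}

Part~(i) and the upper bound in~(ii) are known; see \cite{ES73,NWX}. The constructions for (ii), (iv) and (v) are those of \cite{AES,IlS}. The value in~(iii) has no counterpart in Theorem~\ref{thm:NWX} or in the approximate problem. For clique joins we obtain a complete answer, of which Theorem~\ref{thm:source} is the case $F=C_{2k+1}$.

\begin{corollary}\label{cor:join}
Let $r\ge1$ and $\chi(F)=3$. If $r=1$ and $F-v$ is non-bipartite for every vertex $v$, then $\chias(K_r\vee F,r+2)=2/3$. In all other cases,
\[
\chias(K_r\vee F,r+2)=
\begin{cases}
\theta_r(3),&F\nrightarrow C_5,\\
\theta_r(4),&F\to C_5\text{ and }F\text{ is not edge-critical},\\
\theta_r(5),&F\text{ is edge-critical with odd girth }5,\\
\theta_r(6),&F\text{ is edge-critical with odd girth at least }7.
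\end{cases}
\]
\end{corollary}

These results suggest two natural guesses for the problem of Ning, Wang and Xue: that the list of thresholds is again finite, or at least that every threshold is $\theta_r(m)$ for an integer $m$. Our second result shows that all these integer values occur, and that both guesses are false.

\begin{theorem}\label{thm:spectrum}
Let $r\ge1$. Suppose that $m\ge2$ is an integer, or that $m$ is a rational number with denominator at most $m/144$. Then there is a graph $H$ with $\chi(H)=r+3$ and
\[
\chias(H,r+2)=\theta_r(m).
\]
Consequently, the set $\{\chias(H,r+2):\chi(H)=r+3\}$ is infinite. Its five largest elements are $\theta_r(2),\ldots,\theta_r(6)$, and its infimum is $r/(r+1)$, which is not attained.
\end{theorem}

For $4$-chromatic graphs the list therefore begins $2/3,5/8,3/5,7/12,4/7$ and accumulates at $1/2$. We do not determine the whole set below $\theta_r(6)$; in particular, we do not know whether it has other accumulation points. Theorems~\ref{thm:main} and~\ref{thm:spectrum} concern thresholds only, and do not classify extremal graphs.

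The upper bounds in Theorem~\ref{thm:spectrum} rest on a structure theorem that is valid whenever $\delta(G)>r|G|/(r+1)$. It has two further consequences, which hold for graphs of every order. Let $\Gamma_{r,k}$ consist of vertices $u_0,\ldots,u_k$, the edge $u_0u_k$, and $k$ further disjoint $(r+1)$-cliques, the $i$th of which is joined to $u_{i-1}$ and $u_i$. Thus $\Gamma_{r,1}=K_{r+3}$, $\Gamma_{0,k}=C_{2k+1}$, and $\Gamma_{1,2}$ is the Moser spindle. A graph is \emph{locally $b$-partite} if every neighbourhood is $b$-colourable.

\begin{theorem}\label{thm:chains}
Let $G$ be a graph of order $n$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $r\ge1$, $k\ge2$, $\Gamma_{r,k}\nrightarrow G$ and $\delta(G)>\theta_r(2k+1)n$, then $\chi(G)\le r+2$.
\item If $b\ge3$, $G$ is locally $b$-partite and $\delta(G)>(1-1/b)n$, then $\chi(G)\le b+1$.
\end{enumerate}
Both constants are best possible.
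\end{theorem}

The boundary cases $k=1$ and $r=0$ of~(i) are the theorems of \cite{AES} for cliques and for odd girth. Part~(ii) improves Illingworth's constant $1-1/(b+1/7)$ \cite{IlC}. He proved that the chromatic number of locally $b$-partite graphs is unbounded at every degree ratio below $1-1/b$, so (ii) completes their chromatic profile for $b\ge3$.

Section~\ref{sec:largest} reduces the problem to weighted graphs and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:join}. Section~\ref{sec:structure} contains the structure theorem and the proof of Theorem~\ref{thm:chains}. In Section~\ref{sec:spectrum} we construct the graphs of Theorem~\ref{thm:spectrum}.

\section{The five largest colourability thresholds}\label{sec:largest}

We write $N(X)$ for the common neighbourhood of a set $X$ of vertices; $N(\varnothing)$ is the whole vertex set. A graph is \emph{$r$-locally bipartite} if $N(R)$ induces a bipartite graph for each $r$-clique $R$. As in \cite{HHMLZ}, we pass to the common neighbourhood of an $r$-clique by means of the following theorem of Illingworth.

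\begin{theorem}[\cite{IlB,IlC}]\label{thm:local}
For $r\ge1$, every $r$-locally bipartite graph $G$ with $\delta(G)>\theta_r(6)|G|$ is $(r+2)$-colourable.
\end{theorem}

To embed a general graph $H$, we must also know which vertices can be blown up. We record this with weights. A vertex $v$ \emph{misses} $x$ if $v\notin N(x)$; in particular, every vertex misses itself. A \emph{template} is a graph $T$ with weights $w:V(T)\to[0,\infty)$ such that, for each $x$, the vertices missing $x$ have total weight at most $1$. We write $w(T)$ for the total weight. Induced subgraphs of templates are templates.

A vertex is \emph{heavy} if its weight is positive, and \emph{light} otherwise. A subgraph is heavy if all its vertices are. A homomorphism $H\to T$ is \emph{admissible} if each light vertex has at most one preimage, and we write $H\emb T$ if one exists.

For every set or multiset $X$ of vertices of a template, double counting gives
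\begin{equation}\label{eq:count}
\sum_{v\in V(T)}w(v)\,|\{x\in X:v\text{ misses }x\}|\le|X|,
\qquad\text{and hence}\qquad w(N(X))\ge w(T)-|X|.
\end{equation}
If a shortest odd cycle of $T$ has length $q\ge5$, then no vertex has three neighbours on it, so
\begin{equation}\label{eq:cycle}
w(T)\le1+\frac2{q-2}.
\end{equation}

The next proof uses a sampling idea familiar from colouring algorithms for dense graphs \cite{Edw}. It also uses a theorem of Erd\H{o}s \cite{Erd}: for fixed $\ell,t$ and $\varepsilon>0$, and a sufficiently large set $V$, every subset of $V^\ell$ of size at least $\varepsilon|V|^\ell$ contains a product of $\ell$ sets of size $t$.

\begin{lemma}\label{lem:reduction}
Let $r\ge1$ and $\lambda\ge r+1$, and let $H$ be a graph.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If some template $T$ with $w(T)=\lambda$ and $\chi(T)>r+2$ satisfies $H\not\emb T$, then $\chias(H,r+2)\ge1-1/\lambda$.
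\item If $H\emb T$ for every template $T$ with $w(T)>\lambda$ and $\chi(T)>r+2$, then $\chias(H,r+2)\le1-1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace each heavy vertex $v$ by $w(v)n/\lambda+O(1)$ copies and keep one copy of each light vertex. This blow-up is $H$-free, is not $(r+2)$-colourable, and has minimum degree at least $(1-1/\lambda)n-O(1)$.

For (b), fix $1>d>d'>1-1/\lambda$. Let $G$ have large order $n$, with $\delta(G)\ge dn$ and $\chi(G)>r+2$. We must find $H$ in $G$. We first find a set $Z$, of size bounded in terms of $r$ and $d$, with $\chi(G[Z])>r+2$.

Any $r+1$ vertices have at least $\gamma n$ common neighbours, where $\gamma=1-(r+1)(1-d)>0$. Hence, for each $v$, a random $(r+1)$-tuple is a clique in $N(v)$ with probability at least $\gamma^{r+1}$. Taking boundedly many such tuples, we obtain a set $S$ such that all but fewer than $\gamma n$ vertices are joined to an $(r+1)$-clique of $S$. For every vertex $v$, we may then greedily choose an $(r+1)$-clique $K_v\subseteq N(v)$ avoiding the exceptional vertices.

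A proper $(r+2)$-colouring $\varphi$ of $G[S]$ has at most one extension to $S\cup K_v\cup\{v\}$. Either it has none for some $v$, or the colours forced in this way agree on some edge $uv$. In both cases, adding at most $2r+4$ vertices to $S$ prevents $\varphi$ from extending. Doing this for every $\varphi$ gives $Z$.

Now choose vertices $v_1,\ldots,v_\ell$ independently and uniformly, where $\ell$ is a large constant. By Chernoff's inequality, with probability at least $1/2$ they are distinct, lie outside $Z$, and include at least $d'\ell$ neighbours of every vertex of $Z\cup\{v_1,\ldots,v_\ell\}$. There are boundedly many labelled graphs on this set, so one of them, say $T$, arises from $\Omega(n^\ell)$ such tuples. By Erd\H{o}s's theorem, $G$ contains the blow-up of $T$ with $|H|$ copies of each $v_i$ and one copy of each vertex of $Z$. Give each $v_i$ weight $1/((1-d')\ell)$ and make $Z$ light. Then $T$ is a template with $w(T)>\lambda$ and $\chi(T)>r+2$. Hence $H\emb T$, and so $H\subseteq G$.
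\end{proof}

In a template $Q$ with $w(Q)>4/3$, every neighbourhood has weight at least $w(Q)-1>w(Q)/4$. Therefore
\begin{equation}\label{eq:four}
\text{among any four vertices of $Q$, some two have a common heavy neighbour.}
\end{equation}
In particular, if the heavy vertices of $Q$ induce a bipartite graph, then this graph is connected: otherwise the ends of two edges from different components would contradict \eqref{eq:four}.

\begin{lemma}\label{lem:heavy}
Let $r\ge1$, and let $T$ be a template with $w(T)>r+4/3$ and $\chi(T)>r+2$. Then $T[N(R)]$ is non-bipartite for some heavy $r$-clique $R$.
\end{lemma}

\begin{proof}
Suppose not. Applying Theorem~\ref{thm:local} to a large blow-up of the heavy part of $T$, with sizes approximately proportional to the weights, shows that this part is $(r+2)$-colourable. It thus suffices to prove the following statement by induction on $r\ge0$: if $w(T)>r+4/3$ and every heavy $r$-clique has a bipartite common neighbourhood, then every proper $(r+2)$-colouring $\varphi$ of the heavy part extends to $T$.

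For $r=0$, the graph $T$ is bipartite and its heavy part is connected, so the statement holds. Let $r\ge1$. For each heavy vertex $x$, induction gives a proper colouring $\varphi_x$ of $T[N(x)]$ that agrees with $\varphi$ on heavy vertices and avoids the colour $\varphi(x)$.

Fix a light vertex $v$, and let $Q$ be the heavy part of $T[N(v)]$. By \eqref{eq:count}, each edge $xx'$ of $Q$ lies in an $(r+1)$-clique of $Q$. Both $\varphi_x(v)$ and $\varphi_{x'}(v)$ are the colour absent from this clique. Hence $x\mapsto\varphi_x(v)$ is constant on each component of $Q$, and its value does not occur on that component.

The graph $Q$ is connected. For $r\ge2$ this follows from $w(Q)>2$ and \eqref{eq:count}. For $r=1$ it follows because $w(Q)>4/3$ and each component uses only two colours. We can therefore set $\varphi(v)=\varphi_x(v)$ for any $x\in V(Q)$, and no heavy neighbour of $v$ has this colour. Finally, adjacent light vertices $u,v$ have a common heavy neighbour $x$, so $\varphi(u)=\varphi_x(u)\ne\varphi_x(v)=\varphi(v)$.
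\end{proof}

\begin{lemma}\label{lem:base}
A non-bipartite template $Q$ with $w(Q)>4/3$ satisfies one of the following.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Some triangle of $Q$ has a heavy vertex.
\item $w(Q)\le5/3$ and $Q$ has a heavy $5$-cycle.
\item $w(Q)\le3/2$ and $Q$ has a $5$-cycle with three consecutive heavy vertices.
\item $w(Q)\le7/5$ and $Q$ has a heavy $7$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails. If the heavy part is non-bipartite, then applying \eqref{eq:cycle} to it gives (b) or (d). Otherwise, let $(X,Y)$ be its bipartition. We find three vertices of which no two have a common heavy neighbour, and a closed walk of length five with three consecutive heavy vertices. The three vertices give $3(w(Q)-1)\le w(Q)$, and the walk is a cycle because (a) fails. This will prove (c).

Suppose that a light vertex $v$ has neighbours $x\in X$ and $y\in Y$. Then $v,x,y$ are the three required vertices. Choose heavy vertices $x'\in N(y)$ and $y'\in N(x)$. By \eqref{eq:four} and symmetry, we may assume that $x$ and $x'$ have a common heavy neighbour $y''$. The walk is $vxy''x'yv$.

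Otherwise, each light vertex has all its heavy neighbours on one side. Since $Q$ is non-bipartite, two adjacent light vertices $u,v$ have them on the same side, say $Y$. Choose $y\in N(u)\cap Y$ and $y'\in N(v)\cap Y$. Then $u,v,y$ are the three required vertices. By \eqref{eq:four}, $y$ and $y'$ have a common heavy neighbour $x$. The walk is $uyxy'vu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), the balanced complete $(r+2)$-partite graph with one added edge is $H$-free, and the matching upper bound follows from the Erd\H{o}s--Stone theorem \cite{ESt}.

For the other lower bounds, apply Lemma~\ref{lem:reduction}(a) to the following templates. The vertices of $K_r$ or $K_{r-1}$ have weight $1$.
\[
\begin{array}{c|c|c|c}
\text{case}&\text{graph}&\text{remaining weights}&\text{total weight}\\ \hline
\text{(ii)}&K_r\vee C_5&\text{all }1/3&r+5/3\\
\text{(iii)}&K_r\vee C_5&0,\,0,\,1/2,\,1/2,\,1/2&r+3/2\\
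\text{(iv)}&K_r\vee C_7&\text{all }1/5&r+7/5\\
\text{(v)}&K_{r-1}\vee\overline{C_7}&\text{all }1/3&r+4/3
\end{array}
\]

For the upper bounds, let $T$ be a template with $\chi(T)>r+2$ whose weight exceeds the relevant entry in the last column. Take $R$ from Lemma~\ref{lem:heavy} and put $Q=T[N(R)]$, so that $w(Q)\ge w(T)-r$. Apply Lemma~\ref{lem:base}.

In outcome (a), let $uvy$ be a triangle of $Q$ with $y$ heavy, and let $x$ be a heavy neighbour of $y$ in $Q$. Since $H$ is edge-critical, it has an $(r+2)$-colouring with exactly one monochromatic edge. Map this edge to $uv$, the rest of its colour class to $x$, and the other classes to the vertices of $R\cup\{y\}$. Thus $H\emb T$.

The weight bounds allow outcome (b) only in cases (iii)--(v), where $H\to K_r\vee C_5$. They allow (c) only in (iv) and (v), where $H$ is pentagonal, and (d) only in (v), where $H\to K_r\vee C_7$. As $R$ is heavy, each of these gives $H\emb T$. Lemma~\ref{lem:reduction}(b) completes the proof.
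\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:join}]
Let $H=K_r\vee F$. For $r\ge2$, deleting an edge of $K_r$ lowers the chromatic number. For $r=1$, the graph $H$ is edge-critical exactly when $F-v$ is bipartite for some $v$.

For odd $q\ge5$, the only $r$-clique of $K_r\vee C_q$ with a non-bipartite common neighbourhood is $K_r$ itself. Hence $H\to K_r\vee C_q$ if and only if $F\to C_q$, and $H$ is pentagonal if and only if $F\subseteq C_5^*(t)$ for some $t$. The latter condition forces $F$ to be edge-critical. Also $H\nrightarrow K_{r-1}\vee\overline{C_7}$, because this graph is $r$-locally bipartite \cite{IlC,HHMLZ}.

It remains to recall an observation from \cite{NWX}. Suppose that $F-uv$ is bipartite and that $F$ has odd girth at least $2k+1\ge5$. The distance from $u$ to $v$ in $F-uv$ is even and at least $2k$. Send $v$ to $2k$, each vertex at distance $i<2k$ from $u$ in $F-uv$ to $i$, and the remaining vertices to $2k-2$ or $2k-1$ according to their side of the bipartition. This maps $F$ to $C_{2k+1}$, using each of the adjacent vertices $0$ and $2k$ once. The cases $k=2,3$ and Theorem~\ref{thm:main} give the result.
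\end{proof}

\section{Structure of graphs without spindles}\label{sec:structure}

Throughout this section, $r\ge1$ and $T$ is a template with $w(T)>r+1$. By \eqref{eq:count}, any $r+1$ vertices have a common heavy neighbour. Two vertices are \emph{linked} if their common neighbourhood contains a heavy $(r+1)$-clique. Let $L(y)$ be the set of vertices linked to $y$, and note that $y\in L(y)$. We call $T$ \emph{spindle-free} if $L(y)$ is independent for every heavy vertex $y$. When all vertices are heavy, this says that $\Gamma_{r,2}\nrightarrow T$.

For $j=1,\ldots,r$ in turn, let $I_j$ be a heavy independent set of maximum weight in $T-(I_1\cup\cdots\cup I_{j-1})$. Then $1\ge w(I_1)\ge\cdots\ge w(I_r)>0$. The next two lemmas extend observations of Illingworth \cite{IlB} on dense pairs, which concern $r=1$.

\begin{lemma}\label{lem:linked}
For each $j\in[r]$, any two vertices with no neighbour in $I_j$ are linked.
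\end{lemma}

\begin{proof}
Let $X$ be their common neighbourhood, so that $w(X)\ge w(T)-2+w(I_j)$. Choose a heavy $r$-clique $R\subseteq X$ with as many vertices as possible in $I'=I_1\cup\cdots\cup I_{j-1}$. Some $x\in R$ lies outside $I'$. The heavy vertices of $X\cap N(R\setminus\{x\})$ avoid $I'$ by the choice of $R$, and their weight is at least $w(X)-(r-1)>w(I_j)$. They therefore span an edge, which extends $R\setminus\{x\}$ to a heavy $(r+1)$-clique in $X$.
\end{proof}

\begin{lemma}\label{lem:square}
If $R$ is a heavy $(r-1)$-clique, then every heavy $4$-cycle in $N(R)$ has two opposite vertices that are linked.
\end{lemma}

\begin{proof}
Since $w(N(R))>2$, by \eqref{eq:count} some heavy $v\in N(R)$ is adjacent to three consecutive vertices $x,y,z$ of the cycle. The clique $R\cup\{y,v\}$ links $x$ and $z$.
\end{proof}

\begin{theorem}\label{thm:structure}
Suppose that $T$ is spindle-free, and let $j\in[r]$. For each $u\in I_j$, the heavy vertices of $L(u)$ are exactly those of $I_j$. Moreover, every heavy $(r+2)$-clique meets $I_j$.
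\end{theorem}

\begin{proof}
We may delete all light vertices. The first assertion follows by induction on $j$. Indeed, $L(u)$ contains $I_j$ by Lemma~\ref{lem:linked}, avoids $I_1,\ldots,I_{j-1}$ by induction, and is independent. The maximality of $I_j$ gives $L(u)=I_j$.

Put $I=I_j$, call an $(r+2)$-clique \emph{bad} if it avoids $I$, and suppose that a bad clique exists. Adjacent vertices are not linked, so $T$ is $K_{r+3}$-free. Each $u\in I$ misses at least two vertices of each bad clique, since otherwise it would be linked to one of them.

\medskip\noindent\textbf{Claim 1.} \emph{If $K$ is bad and $u\in I$, then there is a bad clique $S\cup\{y,z\}$ with $|S|=r$ and $K\cap N(u)\subseteq S\subseteq N(u)$.}

Let $S_0=K\cap N(u)$ and $s=|K\setminus S_0|$. There is nothing to prove if $s=2$. If $s\ge3$, then $w(N(S_0))>s-1\ge(s+1)/2$. By \eqref{eq:count}, some $x'\in N(S_0)$ misses at most one vertex of $(K\setminus S_0)\cup\{u\}$. It must miss some $x\in K$, so it is adjacent to $u$ and to all of $K\setminus\{x\}$. In particular, $x'\notin I$. Replacing $x$ by $x'$ gives a bad clique with a smaller value of $s$, and we repeat.

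\medskip\noindent\textbf{Claim 2.} \emph{We have $w(I)>1/2$, and $w(L(x))>1/2$ for every vertex $x$ of a bad clique.}

First suppose that $x\notin I_1\cup\cdots\cup I_{j-1}$; every bad clique has such a vertex. By maximality, $x$ has a neighbour $u\in I$. Take $S\cup\{y,z\}$ from Claim~1, so that $x\in S$, and let $Q=N(S\setminus\{x\})$. No two of $u,y,z$ are linked, and all three are adjacent to $x$. By Lemma~\ref{lem:square}, any vertex of $Q$ adjacent to two of them lies in $L(x)$. Thus \eqref{eq:count} gives $2(w(Q)-w(L(x)))\le3$. Since $w(Q)>2$, we obtain $w(L(x))>1/2$. The independent set $L(x)$ avoids $I_1,\ldots,I_{j-1}$, so $w(I)\ge w(L(x))>1/2$. Finally, if $x\in I_i$ with $i<j$, then $w(L(x))=w(I_i)\ge w(I)>1/2$.

\medskip
Now fix $u\in I$ and a bad clique $K=S\cup\{y,z\}$ as in Claim~1. We apply \eqref{eq:count} to $K\cup\{u\}$. Every vertex misses at least one member of this set, and every vertex of $I$ misses at least three. A vertex $y'\in L(y)$ misses $y$ and at least one more, since otherwise $S\cup\{y'\}$ would link $u$ and $z$. The same holds for $L(z)$. The sets $I$, $L(y)$ and $L(z)$ are pairwise disjoint, by the first assertion and spindle-freeness. Claim~2 now gives
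\[
r+3\ge w(T)+2w(I)+w(L(y))+w(L(z))>r+3,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
In (ii), put $r=b-1\ge2$. Suppose that $\chi(G)>r+2$. Giving each vertex weight $1/(n-\delta(G))$ makes $G$ a template of weight $r+1+\eta$, where $\eta>2/(2k+1)$ in (i) and $\eta>0$ in (ii).

We first check that $G$ is spindle-free. In (i) this holds because $\Gamma_{r,k}\to\Gamma_{r,k'}$ whenever $1\le k'\le k$. In (ii), suppose that $f:\Gamma_{r,2}\to G$ is a homomorphism. The graph $\Gamma_{r,2}$ has $2r+5$ vertices and independence number two. For each $v$, the set $f^{-1}(N(v))$ is $(r+1)$-colourable, so it omits at least three vertices. Then \eqref{eq:count} gives $3(r+1+\eta)\le2r+5$, which is false for $r\ge2$.

Let $Y=V(G)\setminus(I_1\cup\cdots\cup I_r)$. Then $G[Y]$ is non-bipartite. It is triangle-free, because each triangle extends to an $(r+2)$-clique, which meets every $I_j$ by Theorem~\ref{thm:structure}. Let $C$ be a shortest odd cycle of $G[Y]$, of length $q\ge5$. Put
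\[
\sigma=\sum_{j=1}^r(1-w(I_j))\qquad\text{and}\qquad
\mu_j(X)=\sum_{x\in X}w(I_j\setminus N(x))\quad\text{for }X\subseteq V(C).
\]
Each vertex of $Y$ misses at least $q-2$ vertices of $C$, and $w(Y)=1+\eta+\sigma$. By \eqref{eq:count},
\begin{equation}\label{eq:budget}
\sum_{j=1}^r\mu_j(V(C))\le2-(q-2)(\eta+\sigma)<2(1-\sigma).
\end{equation}
Choose $j_0$ to maximize $\mu_{j_0}(V(C))$. Then $\mu_j(V(C))<1-\sigma$ for all $j\ne j_0$.

Call a pair $P$ of vertices at distance two on $C$ \emph{good} if $\mu_{j_0}(P)<1-\sigma$. We claim that good pairs are linked. Put $X_{j_0}=P$, and $X_j=V(C)$ for $j\ne j_0$. We can greedily choose pairwise adjacent vertices $v_j\in I_j\cap N(X_j)$, in any order, because the candidates for $v_j$ always have weight at least
\[
w(I_j)-\mu_j(X_j)-\sum_{i\ne j}(1-w(I_i))=1-\sigma-\mu_j(X_j)>0.
\]
Let $y$ be the vertex of $C$ between the two members of $P$. Then $P\cup\{y,v_{j_0}\}$ spans a $4$-cycle in $N(R)$, where $R=\{v_j:j\ne j_0\}$. Since $y\notin I_{j_0}=L(v_{j_0})$, the proof of Lemma~\ref{lem:square} links $P$ by a clique containing $R$.

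By \eqref{eq:budget}, any two distance-two pairs that are not good intersect. The distance-two pairs form a cycle of length $q\ge5$, so we may write $C=x_0x_1\cdots x_{q-1}x_0$ in such a way that all those avoiding $x_0$ are good. Consecutive terms of
\begin{equation}\label{eq:sequence}
x_2,\ x_4,\ \ldots,\ x_{q-1},\ x_1
\end{equation}
are therefore linked. As $x_1x_2$ is an edge, $\Gamma_{r,(q-1)/2}\to G$. In (i), \eqref{eq:budget} gives $q\le2+2/\eta<2k+3$, so $\Gamma_{r,k}\to G$, a contradiction.

In (ii), fix $j\ne j_0$ and $v\in I_j\cap N(V(C))$, and begin every greedy choice with $v_j=v$. Each good pair then has an $r$-clique of common neighbours inside $N(v)$. An $(r+1)$-colouring of $N(v)$ must therefore be constant on \eqref{eq:sequence}, again a contradiction.

For sharpness in (i), consider $K_r((2k+1)t)\vee C_{2k+3}(t)$, whose degree ratio is $\theta_r(2k+1)$. Distinct linked vertices of $K_r\vee C_{2k+3}$ lie at distance two on the cycle. A homomorphism from $\Gamma_{r,k}$ would thus give an odd closed walk of length at most $2k+1$ in $C_{2k+3}$, which is impossible. Sharpness in (ii) is the result of \cite{IlC} quoted in the introduction.
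\end{proof}

\section{Graphs with prescribed thresholds}\label{sec:spectrum}

We first choose the intended extremal template $M$. We then show that every heavier non-$(r+2)$-colourable template contains one of finitely many configurations that $M$ avoids, and we combine these configurations into a single graph $H$.

A \emph{frame} is a template $M$ with a vertex partition $A_1,\ldots,A_r,B$ satisfying the following conditions.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item Each $A_j$ is a heavy independent set, and each heavy vertex of $B$ is adjacent to all of $A_1\cup\cdots\cup A_r$.
\item The graph $M[B]$ has exactly one cycle $D$, and $|D|$ is odd and at least $9$.
\item We have $\chi(M)>r+2$ and $w(M)\ge r+1+1/(2|D|-1)$.
\item There are $\rho:V(D)\to[0,\infty)$ and $\rho_1,\ldots,\rho_r\ge0$ with $\rho(V(D))+\sum_j\rho_j=w(M)$ such that
\[
\rho(V(D)\setminus N(v))\ge
\begin{cases}
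1,&v\in B\text{ is heavy},\\
1-\rho_j,&v\in A_j.
\end{cases}
\]
\end{enumerate}
Condition (F4) is a linear-programming certificate that the weights are optimal. Every $(r+2)$-clique of a frame has one vertex in each $A_j$ and two in $B$. Two vertices of a frame are \emph{close} if they lie in the same $A_j$, or if they are joined by a walk of length two in $M[B]$.

A \emph{marked graph} is a graph $J$ in which some vertices carry a mark from $[r]$. A \emph{placement} of $J$ in a template $T$ consists of an admissible homomorphism $f:J\to T$ and a heavy clique $k_1,\ldots,k_{r+2}$ such that $f(v)$ is linked to $k_j$ whenever $v$ has mark $j$. A \emph{weak placement} in a frame is defined in the same way, with ``close'' in place of ``linked'' and with no requirement that the clique be heavy.

Let $K_p^h$ be the graph on $[p]^h$ in which two vectors are adjacent when they differ in every coordinate, and put $X_{i,a}=\{s\in[p]^h:s_i=a\}$. We use the following theorem of Greenwell and Lov\'asz; see also \cite{ADFS}. The use of these powers to prescribe the colourings of a graph goes back to \cite{GL,Mul}.

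\begin{theorem}[\cite{GL}]\label{thm:power}
For $p\ge3$, the independent sets of size $p^{h-1}$ in $K_p^h$ are exactly the sets $X_{i,a}$.
\end{theorem}

\begin{lemma}\label{lem:switch}
Let $r\ge1$, and let $J_1,\ldots,J_h$ be $(r+2)$-colourable marked graphs. There is a graph $H$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If some $J_i$ has a placement in a template $T$, then $H\emb T$.
\item If $H\emb M$ for a frame $M$, then some $J_i$ has a weak placement in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By repeating graphs, we may assume that $h\ge3$. Put $p=r+2$. Start with the disjoint union of $P=K_p^h$ and $J_1,\ldots,J_h$, and fix a proper $p$-colouring $\psi$ of $J_1\cup\cdots\cup J_h$. For every $i$ and every vertex $v\in V(J_i)$ with a mark $j$, do the following. Add a copy $P_v$ of $K_p^h$ that shares the set $X_{i,j}$ with $P$ and is otherwise new. Let $s^v\in X_{i,j}$ be the vector whose other coordinates all equal $\psi(v)$, and join $v$ to the neighbours of $s^v$ in $P_v$. Call the resulting graph $H$.

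For (a), let $f$ and $k_1,\ldots,k_p$ be a placement of $J_i$. We extend $f$ to $H$. Send each vector $s$ of $P$ to $k_{s_i}$. For $v\in V(J_{i'})$ with $i'\ne i$, send $v$ to $k_{\psi(v)}$ and, if $v$ is marked, send each vector $s$ of $P_v$ to $k_{s_i}$. The edges from $v$ to $P_v$ are preserved because $s^v_i=\psi(v)$. If $v\in V(J_i)$ has mark $j$, choose a heavy clique $\{k^v_a:a\in[p]\setminus\{j\}\}$ linking $f(v)$ and $k_j$, and send each vector $s$ of $P_v-X_{i,j}$ to $k^v_{s_i}$. This defines a homomorphism. It is admissible because all vertices outside $J_i$ have heavy images.

For (b), let $f:H\to M$ be admissible, and consider any copy of $K_p^h$ in $H$. The orbits under addition of $(1,\ldots,1)$ modulo $p$ partition it into $p$-cliques. Hence the preimage of each $A_j$ in this copy is an independent set of size $p^{h-1}$. By Theorem~\ref{thm:power}, these $r$ preimages have the form $X_{i,a}$, and they use the same $i$ because they are disjoint. Call $i$ the \emph{direction} of the copy. The part of $M$ containing $f(s)$ depends only on $s_i$, and it is $B$ for exactly two values of $s_i$.

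Let $i$ be the direction of $P$, and let $k_a$ be the image of the vector $(a,\ldots,a)$ of $P$. Suppose that $v\in V(J_i)$ has mark $j$. Replacing $s^v$ by $v$ in $P_v$ gives another copy $P'_v$ of $K_p^h$. It contains $X_{i,j}\setminus\{s^v\}$, which is mapped into a single part of $M$. As $h\ge3$, this set meets every $X_{i',a}$ with $i'\ne i$. Therefore $P'_v$ also has direction $i$, and $f(v)$ lies in the same part as $k_j$.

If this part is $B$, then $P'_v$ has a second value $a\ne j$ of the $i$th coordinate that is mapped into $B$. Take a vector of $P'_v$ with $i$th coordinate $a$ and all other coordinates outside $\{j,\psi(v)\}$. It is adjacent to both $v$ and $(j,\ldots,j)$. Thus $f(v)$ is close to $k_j$ in every case, and we have a weak placement of $J_i$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $M$ be a frame, and let $T$ be a template with $w(T)>w(M)$ and $\chi(T)>r+2$. There is an $(r+2)$-colourable marked graph $J$, of order bounded in terms of $M$, that has a placement in $T$ but no weak placement in $M$.
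\end{lemma}

\begin{proof}
If $T$ is not spindle-free, let $J$ be an edge with both ends marked $1$. Every heavy vertex lies in a heavy $(r+2)$-clique, so $J$ has a placement in $T$. A weak placement in $M$ would give an edge inside some $A_j$ or a closed walk of length five in $M[B]$, which is impossible.

We may therefore assume that $T$ is spindle-free. Define $I_1,\ldots,I_r$ as in Section~\ref{sec:structure}. By Theorem~\ref{thm:structure}, there is a heavy clique $k_1,\ldots,k_{r+2}$ with $k_j\in I_j$ for $j\in[r]$. Let $Y$ be the set of vertices with a neighbour in every $I_j$. The vertices with no neighbour in $I_j$ lie in the independent set $L(k_j)$ by Lemma~\ref{lem:linked}, so $T[Y]$ is non-bipartite. By the maximality of the $I_j$, each heavy vertex lies in exactly one of $I_1,\ldots,I_r,Y$. Hence
\begin{equation}\label{eq:Y}
w(Y)\ge w(T)-r>1+\frac1{2|D|-1}.
\end{equation}
Let $C'$ be a shortest odd cycle of $T[Y]$. By \eqref{eq:cycle} and \eqref{eq:Y}, $|C'|<4|D|$.

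\medskip\noindent\textbf{Step 1: construction of $J$.}
If $|C'|<|D|$, let $J_0=C'$, with no marks.

Suppose that $|C'|\ge|D|$, so that $T[Y]$ is triangle-free. We claim that some odd cycle of $T[Y]$ of length at most $|C'|+3$ has a heavy vertex. We may assume that all vertices of $C'$ are light. By \eqref{eq:Y}, each neighbourhood in $T[Y]$ has weight at least $w(Y)-1>w(Y)/(2|C'|)$. Choose a heavy neighbour $x'\in Y$ of each $x\in V(C')$. Two entries of the list of all $2|C'|$ vertices $x,x'$ have a common heavy neighbour in $Y$. They do not come from the same $x$, as $T[Y]$ is triangle-free. Thus two distinct vertices of $C'$ are joined by a path of length two, three or four whose interior is heavy. This path and one of the two arcs of $C'$ form the required cycle.

Let $C$ be shortest among the odd cycles of $T[Y]$ that have a heavy vertex, and fix a heavy vertex $x_0$ on $C$. No heavy vertex of $Y$ has three neighbours on $C$, since it would then lie on a shorter odd cycle. The \emph{type} of a heavy vertex $v$ of $T$ consists of the set $N(v)\cap V(C)$ and the member of $I_1,\ldots,I_r,Y$ containing $v$. Form $J_0$ from $C$ as follows.
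\begin{itemize}[leftmargin=2em]
\item For each type occurring in $Y$, add $|M|$ unmarked vertices joined to the corresponding subset of $V(C)$.
\item For each $j$ and each type occurring in $I_j$, add one vertex with mark $j$, joined to the corresponding subset of $V(C)$ with $x_0$ omitted.
\item Replace $x_0$ by $|M|$ pairwise nonadjacent twins.
\end{itemize}
We call the vertices added for a type its \emph{representatives}. The graph $J_0$ is $3$-colourable. Indeed, use two colours on $C-x_0$ and the third on the marked vertices and the twins of $x_0$; each remaining vertex then sees at most two colours.

In both cases, obtain $J$ from $J_0$ by attaching $r$ pendant vertices, with marks $1,\ldots,r$, to every unmarked vertex. Then $J$ is $3$-colourable and has bounded order. Map the cycle vertices to themselves, the twins to $x_0$, each representative to a heavy vertex of its type, and each pendant vertex with mark $j$ to a suitable neighbour in $I_j$. As $I_j\subseteq L(k_j)$, this is a placement in $T$.

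\medskip\noindent\textbf{Step 2: location of a weak placement.}
Suppose that $f$ and $l_1,\ldots,l_{r+2}$ form a weak placement of $J$ in $M$, and let $j\in[r]$. Because of the pendant vertices, if $l_j\in A_i$ then no unmarked vertex is mapped into $A_i$. If $l_j\in B$, then every image in $B$ of an unmarked vertex is joined to $l_j$ by a walk of length three in $M[B]$.

By (F2), $M[B]$ has no closed walk of length seven. So if exactly one of $l_1,\ldots,l_r$ lies in $B$, the unmarked vertices are mapped into one set $A_i$ together with an independent subset of $B$. If two of them lie in $B$, these two are adjacent, so the unmarked vertices avoid $B$ and are mapped into two sets $A_i$. Both cases are impossible, since the unmarked vertices span an odd cycle.

After renumbering the $A_j$, we thus have $l_j\in A_j$ for all $j\in[r]$. Vertices with mark $j$ are mapped into $A_j$, and unmarked vertices into $B$. If $|C'|<|D|$, this already contradicts (F2).

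\medskip\noindent\textbf{Step 3: the weight bound.}
Assume that $|C'|\ge|D|$. As $f$ is admissible, among any $|M|$ vertices of $J$ one has a heavy image. Using such a twin of $x_0$, we obtain from $f$ a homomorphism $g:C\to M[B]$ with $g(x_0)$ heavy. Its image contains an odd cycle, so for each $z\in V(D)$ we may choose $x_z\in V(C)$ with $g(x_z)=z$.

For each heavy vertex $v$ of $T$, let $v^*$ be a heavy image of a representative of its type. Then $v^*\in A_j$ if $v\in I_j$, and $v^*\in B$ if $v\in Y$. If $v$ is adjacent to $x_z$, then $v^*$ is adjacent to $z$. This follows from the edges of $J$ unless $v\in I_j$ and $x_z=x_0$, and in that case it follows from (F1). Since each vertex of $I_j$ misses $k_j$, condition (F4) gives
\[
\sum_{z:\ v\text{ misses }x_z}\rho(z)+\sum_{j\in[r]:\ v\text{ misses }k_j}\rho_j\ge1.
\]
Multiplying by $w(v)$ and summing over $v$ yields $w(T)\le\rho(V(D))+\sum_j\rho_j=w(M)$, a contradiction.
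\end{proof}

\begin{theorem}\label{thm:frame}
For every frame $M$ there is a graph $H$ with $\chi(H)=r+3$ and $\chias(H,r+2)=1-1/w(M)$.
\end{theorem}

\begin{proof}
As $T$ varies, Lemma~\ref{lem:witness} produces finitely many marked graphs up to isomorphism. Apply Lemma~\ref{lem:switch} to them. The resulting graph $H$ satisfies $H\not\emb M$, and $H\emb T$ for every template with $w(T)>w(M)$ and $\chi(T)>r+2$. Lemma~\ref{lem:reduction} gives the threshold. Since $M$ has a heavy $(r+2)$-clique, $\chi(H)>r+2$. Since $M$ is $K_{r+3}$-free, \eqref{eq:count} gives $w(M)\le r+2$. We may therefore take $T=K_{r+3}$ with unit weights, which shows that $\chi(H)\le r+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
For $m=2$, take $H=K_{r+3}(2)$. For $m=3,4,5,6$, apply Corollary~\ref{cor:join} with $F$ equal to $K_3$, two $5$-cycles sharing one vertex, $C_5$ and $C_7$, respectively. In the remaining cases it suffices, by Theorem~\ref{thm:frame}, to construct a frame of weight $r+1+2/m$. Unless stated otherwise, $A_j$ is a single vertex of weight $1$ adjacent to all other vertices, and $\rho_j=1$.

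\medskip\noindent\textbf{Case 1: $m\ge7$ is an odd integer.}
Take $M[B]=D=C_{m+2}$, with $w(z)=\rho(z)=1/m$ on the cycle. Each cycle vertex misses exactly $m$ vertices, and (F1)--(F4) follow.

\medskip\noindent\textbf{Case 2: $m=2\ell\ge8$ is an even integer.}
Take $M[B]=D=C_{2\ell+1}$ on $\mathbb Z_{2\ell+1}$. Give weight $1/\ell$ to the $\ell+1$ vertices $4i+1$ with $0\le i\le\ell$, and make the other cycle vertices light. The sets $\{4i,4i+2\}$ cover $0$ twice and every other residue once. Thus every cycle vertex has a heavy neighbour on the cycle, and $M$ is a template of weight $r+1+1/\ell$. Put $\rho=1/\ell$ on one nonzero member of each of these sets, and $\rho=0$ elsewhere. Each heavy cycle vertex misses exactly $\ell$ of the chosen vertices, and (F1)--(F4) follow.

\medskip\noindent\textbf{Case 3: $m$ has denominator $d\le m/144$.}
We begin with a general construction. Let $s\ge4$ be even, and let $M[B]$ consist of the cycle
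\[
D=u\,z_1\,b_1\,b'_1\,z_2\,b_2\,b'_2\cdots z_{s-1}\,b_{s-1}\,b'_{s-1}\,z_s\,u
\]
of odd length $3s-1$, together with a pendant vertex $u'$ adjacent to $u$. Let $\mathcal S$ be a family of nonempty subsets of $\{z_2,\ldots,z_{s-1}\}$ with fractional matching number $\nu$, so that $\nu\le s-2$. By linear-programming duality there are $\omega:\mathcal S\to[0,1]$ and $\tau:\{z_2,\ldots,z_{s-1}\}\to[0,1]$, each with total $\nu$, such that $\sum_{S\ni z_i}\omega(S)\le1$ for $1<i<s$ and $\tau(S)\ge1$ for $S\in\mathcal S$. Put
\[
\alpha=4s-4-\nu\qquad\text{and}\qquad\beta=2s-2-\nu\ge1.
\]
Add the sets $\{z_1\}$ and $\{z_s\}$ to $\mathcal S$, with $\omega(\{z_1\})=\omega(\{z_s\})=\beta$ and $\tau(z_1)=\tau(z_s)=1$. Let $A_1$ contain a vertex $a_S$ for each $S$ with $\omega(S)>0$, adjacent to all vertices outside $A_1\cup S$. Define
\[
w(a_S)=\frac{\omega(S)}\alpha,\qquad w(u)=\frac\beta\alpha,\qquad
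w(u')=w(b_i)=w(b'_i)=\frac1\alpha,\qquad w(z_i)=0.
\]
Then $w(A_1)=(2\beta+\nu)/\alpha=1$ and $w(B)=1+1/\alpha$. Outside $A_1$, the vertex $a_S$ is missed only by light vertices. Each $x\in B$ satisfies
\[
\alpha\,w(N(x)\cap B)\ge1+\sum_{S\ni x}\omega(S),
\]
because the left-hand side is $\beta+1$ for $z_1$ and $z_s$, is $2$ for the other $z_i$, and is at least $1$ elsewhere. Hence $M$ is a template of weight $r+1+1/\alpha$.

Conditions (F1) and (F2) hold by construction. For (F3), note that $\alpha\le6s-3=2|D|-1$. All of $A_1$ is joined to the $(r+1)$-clique $A_2\cup\cdots\cup A_r\cup\{b_1,b'_1\}$, so $A_1$ would be monochromatic in any $(r+2)$-colouring. Every vertex of $D$ is adjacent to $a_{\{z_1\}}$ or $a_{\{z_s\}}$, which leaves only two colours for $D$. Thus $\chi(M)>r+2$.

For (F4), put
\[
\rho(u)=\frac2\alpha,\quad
\rho(z_i)=\frac{\tau(z_i)}\alpha,\quad
\rho(b'_i)=\frac{2-\tau(z_i)}\alpha,\quad
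\rho(b_i)=\frac{2-\tau(z_{i+1})}\alpha,\quad
\rho_1=1-\frac1\alpha.
\]
Then $\rho(V(D))=(4s-2-\nu)/\alpha=1+2/\alpha$, so $\rho(V(D))+\sum_j\rho_j=w(M)$. The neighbours on $D$ of each heavy vertex of $B$ have $\rho$-weight exactly $2/\alpha$, and the vertices of $D$ missed by $a_S$ have $\rho$-weight $\tau(S)/\alpha\ge1/\alpha$. So $M$ is a frame, and
\begin{equation}\label{eq:fractional}
\theta_r(2\alpha)=\theta_r(8s-8-2\nu)
\end{equation}
is a threshold.

Given $m$, choose the even integer $s$ for which $\nu=4s-4-m/2$ lies in $[1,9)$. Then $e=2d\nu$ is an integer with $2d\le e<18d$, while $s\ge m/8+5/4$ gives $s-2\ge18d$. The family of all $2d$-subsets of an $e$-subset of $\{z_2,\ldots,z_{s-1}\}$ has fractional matching number $e/(2d)=\nu$. For this family, \eqref{eq:fractional} equals $\theta_r(m)$.

\medskip
The assertion about the five largest values now follows from Theorem~\ref{thm:main}. Finally, let $\chi(H)=r+3$, and let $q>|H|$ be odd. A homomorphism $H\to K_r\vee C_q$ would omit a cycle vertex and so give an $(r+2)$-colouring of $H$. The weights of Case~1 and Lemma~\ref{lem:reduction}(a) therefore give $\chias(H,r+2)\ge\theta_r(q-2)>r/(r+1)$. Since $\theta_r(m)\to r/(r+1)$, this number is the infimum, and it is not attained.
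\end{proof}

\begin{remark*}
Taking $s=6$ and all triples of a four-element set in \eqref{eq:fractional} gives $m=112/3$. In particular, some $4$-chromatic graph $H$ has $\chias(H,3)=59/115$.
\end{remark*}

\end{document}
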